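\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\title{How far from Ramsey-nice can a family of graphs be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\begin{document}
\maketitle

\begin{abstract}
Among the graphs that have a $k$-edge-coloring with no monochromatic member of a family $\cF$, let $c_k(\cF)$ be the largest order of a complete graph and let $g_k(\cF)$ be the largest chromatic number. The family is \emph{$k$-nice} if these numbers are equal. Aharoni, Alon, Amir, Haxell, Hefetz, Jiang, Kronenberg and Naor asked whether every finite family containing a forest is $k$-nice for all large $k$, and conjectured that this holds for infinitely many $k$.

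We disprove the conjecture, and determine the exponent of the largest possible gap for finite families of connected graphs that contain a tree. The gap $g_k(\cF)-c_k(\cF)$ is always $o(k)$, but for every $\varepsilon>0$ it can exceed $k^{1-\varepsilon}$ for all large $k$. Five cycles and one tree already form a counterexample. We also show that every family of connected graphs with three edges that contains a tree is $k$-nice for all large $k$, by settling the one remaining family.
\end{abstract}

\section{Introduction}

Let $\cF$ be a family of graphs, each with at least one edge. The \emph{Ramsey number} $R_k(\cF)$ is the least $n$ such that $E(K_n)$ cannot be colored with $k$ colors without creating a monochromatic copy of a member of $\cF$. Bialostocki and Gy\'arf\'as~\cite{BG} asked when the host $K_n$ in a Ramsey theorem can be replaced by an arbitrary $n$-chromatic graph. They showed that it can for matchings, and Garrison~\cite{Gar} obtained results of this kind for stars and short paths.

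Aharoni, Alon, Amir, Haxell, Hefetz, Jiang, Kronenberg and Naor~\cite{Nice} studied the problem for families. Call a graph \emph{$\cF$-free} if none of its subgraphs is a copy of a member of $\cF$. Put $c_k(\cF)=R_k(\cF)-1$, and let $g_k(\cF)$ be the largest chromatic number of a union of $k$ $\cF$-free graphs. Clearly $c_k(\cF)\le g_k(\cF)$, and $\cF$ is \emph{$k$-nice} if equality holds. For finite $\cF$, the number $g_k(\cF)$ is finite exactly when $\cF$ contains a forest. The subject of~\cite{Nice} is whether this necessary condition for niceness is eventually sufficient.

\begin{question}[Question 1.1 in~\cite{Nice}]\label{qst:all}
Is every finite family that contains a forest $k$-nice for all sufficiently large $k$?
\end{question}

\begin{conjecture}[Conjecture 1.5 in~\cite{Nice}]\label{conj:many}
Every such family is $k$-nice for infinitely many $k$.
\end{conjecture}

The main theorem of~\cite{Nice} answers Question~\ref{qst:all} affirmatively for $\{K_3,P_4\}$, $\{K_3,S_3\}$ and $\{P_4,S_3\}$, where $P_4$ and $S_3$ are the path and the star with three edges. The first family is $k$-nice for all $k$ and the second for $k\ge2$. The third is handled through the Borodin--Kostochka conjecture for large degrees; with the recent bound of Chen~\cite{Chen}, that argument covers all $k\ge375$. For $\{K_3,P_4,S_3\}$, niceness is proved in~\cite{Nice} only for large $k\equiv6\pmod 9$. We know of no later progress on the general question or on the conjecture.

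Our main theorem settles both in the negative. It also shows that an asymptotic form of niceness holds for all families of connected graphs, with an error term that cannot be improved by any power of $k$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[$(1)$]
\item For every $\varepsilon>0$ there is a finite family $\cF$ of connected graphs, one of which is a tree, such that for all sufficiently large $k$,
$$g_k(\cF)>c_k(\cF)+k^{1-\varepsilon}.$$
\item Let $\cF$ be any family of connected graphs that contains a tree, and let $d$ be the supremum of the average degrees of $\cF$-free graphs. Then $c_k(\cF)$ and $g_k(\cF)$ are both $dk+o(k)$.
\end{enumerate}
\end{theorem}

There is also a small counterexample. Let $T$ be the tree on ten vertices obtained from $P_4$ by attaching leaves until each of the four original vertices has degree three.

\begin{theorem}\label{thm:small}
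The family $\cF^*=\{C_3,C_4,C_5,C_6,C_7,T\}$ satisfies
$$c_k(\cF^*)=4k-4\sqrt k+O(k^{1/4})\qquad\text{and}\qquad g_k(\cF^*)\ge4k-3\sqrt k-O(k^{1/4}).$$
\end{theorem}

In the positive direction, we extend the main theorem of~\cite{Nice} to the remaining family of connected graphs with three edges.

\begin{theorem}\label{thm:three}
The family $\{K_3,P_4,S_3\}$ is $k$-nice for every $k\not\equiv5\pmod9$, and for every sufficiently large $k$.
\end{theorem}

Together with~\cite{Nice,Gar}, this gives an affirmative answer to Question~\ref{qst:all} whenever all members of the family are connected and have three edges.

The idea behind the counterexamples is as follows. An $\cF$-free graph on $n$ vertices can have close to $2n$ edges only if many of its vertices have large degree. Our families allow each of these vertices one extra edge, provided that it closes no short cycle. Inside a single clique such edges gain nothing, but they can be used to connect many cliques in a way that raises the chromatic number. Section~\ref{sec:families} develops this idea, and Section~\ref{sec:notnice} contains the proofs of Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:small}. The positive results are proved in Section~\ref{sec:nice}.

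\section{Preliminaries and notation}

We write $[n]=\{1,\dots,n\}$, and denote by $e(G)$ the number of edges of $G$. For disjoint vertex sets $A$ and $U$, the number of edges between them is $e(A,U)$, and $N(A)$ is the set of vertices outside $A$ with a neighbor in $A$. A \emph{galaxy} is a graph whose components are stars, where a single vertex counts as a star. A graph is \emph{$s$-critical} if it is $s$-chromatic and all its proper subgraphs are $(s-1)$-colorable. We often use the fact that if all members of $\cF$ are connected, then a disjoint union of $\cF$-free graphs is $\cF$-free.

\begin{observation}\label{obs:galaxies}
A graph with $m$ edges is a union of at most $2\sqrt{2m}$ galaxies.
\end{observation}

\begin{proof}
Every subgraph has a vertex of degree at most $\sqrt{2m}$, so the graph is a union of at most $\sqrt{2m}$ forests. A rooted forest splits into two galaxies according to the parity of the depth of its edges.
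\end{proof}

We need two results on hypergraphs. The first is due to Erd\H os and Hajnal.

\begin{theorem}[\cite{EH}]\label{thm:EH}
For all integers $n\ge2$, $N$ and $b$, there is a finite $n$-uniform hypergraph such that every $N$-coloring of its vertices has a monochromatic edge, and its vertex-edge incidence graph has no cycle of length at most $b$.
\end{theorem}

Molloy and Reed~\cite{MR} proved that, for fixed $r\ge2$ and $0<\delta<1$ and large $\Delta$, an $r$-uniform hypergraph with degrees at most $\Delta$ and codegrees at most $\Delta^{1-\delta}$ has chromatic index at most $\Delta+\Delta^{1-\delta/r}\log^5\Delta$. Here the \emph{codegree} of two vertices is the number of edges containing both. Taking a largest color class gives the following.

\begin{theorem}[\cite{MR}]\label{thm:MR}
Under these assumptions, a hypergraph with $m$ edges has a matching of size at least $m/(\Delta+\Delta^{1-\delta/(2r)})$.
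\end{theorem}

The remaining results are used only for Theorem~\ref{thm:three}.

\begin{theorem}\label{thm:critical}
Let $s\ge4$ and let $G$ be an $s$-critical graph on $n$ vertices.
\begin{enumerate}[$(a)$]
\item \emph{(Gallai~\cite{Gal})} Every block of the subgraph induced by the vertices of degree $s-1$ is a clique or an odd cycle.
\item \emph{(Dirac~\cite{Dir})} If $G\ne K_s$, then $2e(G)\ge(s-1)n+s-3$.
\item \emph{(Kostochka and Yancey~\cite{KY})} $2e(G)\ge(s-1)n+\frac{s-3}{s-1}(n-s)$.
\end{enumerate}
\end{theorem}

The next theorem, of Kierstead and Rabern, builds on a kernel argument from~\cite{KY}.

\begin{theorem}[Main Lemma in~\cite{KR}]\label{thm:KR}
Let $J$ be a nonempty graph and let $f:V(J)\to\mathbb N$ satisfy $f(v)\le d_J(v)+1$ for all $v$. If some independent set of $J$ is incident with at least $\sum_v(d_J(v)+1-f(v))$ edges, then $J$ has a nonempty induced subgraph $J'$ that can be properly colored from any lists of sizes $f(v)+d_{J'}(v)-d_J(v)$.
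\end{theorem}

\begin{lemma}\label{lem:kernel}
Let $G$ be $s$-critical. Put $w(v)=d_G(v)-s+2\ge1$ and $w(S)=\sum_{v\in S}w(v)$. If $A$ is independent and $U\subseteq V(G)\setminus A$, then $e(A,U)\le w(A)+w(U)$.
\end{lemma}

\begin{proof}
Otherwise, take a minimal nonempty set $S$ with $e(S\cap A,S\setminus A)\ge w(S)$, and let $J=G[S]$. Minimality gives $d_J(v)\ge w(v)$ for all $v\in S$. Apply Theorem~\ref{thm:KR} with $f(v)=d_J(v)+1-w(v)$. The resulting $J'$ is colorable from any lists of sizes $s-1-(d_G(v)-d_{J'}(v))$. Hence a proper $(s-1)$-coloring of $G-V(J')$ extends to $G$, a contradiction.
\end{proof}

Finally, we use the value of the linear $2$-arboricity of complete graphs. Its determination was completed by Yen and Fu.

\begin{theorem}[\cite{BFHP,CFH,YF}]\label{thm:la2}
For $n\ge2$, the graph $K_n$ is a union of $k$ graphs whose components are paths with at most two edges if and only if $\binom n2\le k\lfloor2n/3\rfloor$.
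\end{theorem}

\section{Forbidding short cycles and a tree}\label{sec:families}

In this section we introduce our families and prove the two facts shared by all the counterexamples. A \emph{branch vertex} is a vertex of degree at least three.

\begin{definition}
Let $C_m^+$ be obtained from $C_m$ by attaching a leaf to each of two adjacent vertices. For $7\le a\le b$, put
$$\cF(a,b)=\{T\}\cup\{C_m\mid 3\le m\le a\}\cup\{C_m^+\mid a<m\le b\}.$$
\end{definition}

Thus $\cF^*=\cF(7,7)$. Note that galaxies are $\cF(a,b)$-free.

\begin{observation}\label{obs:free}
A graph is $\cF(a,b)$-free if and only if
\begin{enumerate}[$(i)$]
\item its girth exceeds $a$;
\item its branch vertices induce a galaxy; and
\item no edge between two branch vertices lies on a cycle of length at most $b$.
\end{enumerate}
\end{observation}

\begin{proof}
The conditions are clearly sufficient, and $(i)$ is necessary. Assume $(i)$. A path on four branch vertices then extends to a copy of $T$, and a graph containing neither $P_4$ nor $K_3$ is a galaxy. So $(ii)$ is necessary. A shortest cycle through an edge $uv$ has no chords. If $u$ and $v$ are branch vertices, they therefore have neighbors off this cycle, and these are distinct by $(i)$. So $(iii)$ is necessary too.
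\end{proof}

Let $H$ be an $\cF(a,b)$-free graph on $n$ vertices and let $B$ be its set of branch vertices. By the \emph{stars of $H$} we mean the components of $H[B]$. A \emph{link} is a vertex outside $B$ with two neighbors in $B$. Let $\rho$ be the number of stars and $\ell$ the number of links, and put
$$W=|B|+\rho,\qquad z=n-|B|-\ell.$$

\begin{claim}\label{cl:count}
$e(H)\le2n-W-z/2$.
\end{claim}

\begin{proof}
There are $|B|-\rho$ edges inside $B$. Divide every other edge equally among its ends outside $B$. A link receives $2$, and any other vertex outside $B$ receives at most $3/2$. Hence $e(H)\le|B|-\rho+2\ell+3z/2=2n-W-z/2$.
\end{proof}

The next lemma turns a colored clique into a colored graph of larger chromatic number. The graph is a variant of Tutte's triangle-free construction~\cite{Des}, in the hypergraph form used by Kostochka and Ne\v set\v ril~\cite{KN}.

\begin{lemma}\label{lem:anchors}
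Let $\cF=\cF(a,b)$, $n\ge2$ and $p\ge1$, and let $H_1,\dots,H_k$ be a decomposition of $K_n$ into $\cF$-free graphs. Suppose that $V_1,\dots,V_k\subseteq V(K_n)$ satisfy the following.
\begin{enumerate}[$(a)$]
\item If $V_i\ne\emptyset$, then $V_i$ is independent in $H_i$ and contains all branch vertices of $H_i$.
\item Every vertex lies in $V_i$ for at least $p$ indices $i$.
\item $V_i=\emptyset$ for at least $p$ indices $i$.
\end{enumerate}
Then $g_k(\cF)\ge n+p$.
\end{lemma}

\begin{proof}
Let $\cA$ be the $n$-uniform hypergraph given by Theorem~\ref{thm:EH} for $N=\binom{n+p-1}{p}$ and $b$. We build a graph $G$ from disjoint cliques. For each vertex of $\cA$ take a copy of $K_p$, called an \emph{anchor}. For each edge $E$ of $\cA$ take a copy $Q_E$ of $K_n$, match its vertices with the $n$ anchors of $E$, and join each vertex to all vertices of its anchor.

Suppose that $G$ has a proper coloring with $n+p-1$ colors. By the choice of $N$, there is an edge $E$ all of whose anchors receive the same set of $p$ colors. This leaves only $n-1$ colors for $Q_E$, which is impossible. Hence $\chi(G)\ge n+p$.

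We now color the edges. In each $Q_E$, give the copy of $H_i$ color $i$. Give the $p$ edges from a copy of a vertex $v$ to its anchor distinct colors $i$ with $v\in V_i$. Color the edges of each anchor properly, using $p$ colors $i$ with $V_i=\emptyset$. Let $G_i$ be the graph of color $i$.

If $V_i=\emptyset$, then $G_i$ is a disjoint union of copies of $H_i$ and a matching, so it is $\cF$-free. Suppose that $V_i\ne\emptyset$. Every branch vertex of $G_i$ lies in an anchor or in a copy of $V_i$. The only edges of $G_i$ among these vertices join a copy of $V_i$ to an anchor; call them \emph{joining edges}. Each vertex in a copy of $V_i$ meets at most one joining edge, so Observation~\ref{obs:free}$(ii)$ holds.

Distinct joining edges correspond to distinct edges of the incidence graph of $\cA$. Therefore, contracting all anchors and all the $Q_E$ turns a cycle of $G_i$ through a joining edge into a nonempty closed trail in that incidence graph. Such a cycle has length greater than $b$. Every other cycle lies in a copy of $H_i$. This gives $(i)$ and $(iii)$, so $G_i$ is $\cF$-free.
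\end{proof}

\section{Families that are not nice}\label{sec:notnice}

We begin with Theorem~\ref{thm:main}(1). Fix an integer $t\ge40$ with $1/(t+1)<\varepsilon$, and let $\cF=\cF(4t,8t)$. Let $h(m)$ be the least number of vertices in a graph with $m$ edges and girth greater than $2t$. The order of magnitude of $h(m)$ is not known in general. We express both of our bounds in terms of $h$, and use only the following properties.

\begin{claim}\label{cl:h}
We have $h(m)=\Omega(m^{t/(t+1)})$ and $h(m)=o(m)$. Moreover, if $m\to\infty$ and $m'=(1+o(1))m$, then $h(m')=(1+o(1))h(m)$.
\end{claim}

\begin{proof}
The first estimate is the Moore bound. The second follows by taking disjoint copies of a graph of girth greater than $2t$ and arbitrarily large average degree~\cite{Erd}.

For the last statement, note that $h$ is nondecreasing, and suppose that $m\le m'\le(1+\eta)m$ with $\eta$ small. In a graph attaining $h(m)$, a random set of $\lceil\sqrt\eta\,h(m)\rceil+1$ vertices spans at least $\eta m$ edges on average. Adding a disjoint copy of such a subgraph gives $h(m')\le(1+\sqrt\eta)h(m)+2$.
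\end{proof}

From now on, $h_0=h(4k)$ and $k\to\infty$.

\begin{claim}\label{cl:upper}
$c_k(\cF)\le4k-(1-o(1))h_0$.
\end{claim}

\begin{proof}
Let $H$ be an $\cF$-free graph on $n$ vertices, with the notation of Claim~\ref{cl:count}. Consider the multigraph whose vertices are the stars of $H$ and whose edges are the links. A cycle of length $j\le2t$ in it, where $j=1,2$ are allowed, gives a cycle of length at most $4j\le8t$ in $H$. By Observation~\ref{obs:free}$(iii)$ this cycle uses no edge of a star. Its length is then $2j\le4t$, contrary to $(i)$. So the multigraph is a simple graph of girth greater than $2t$, and $W\ge2\rho\ge2h(\ell)$.

If $W+z/2\le2h(n)$, then $n-\ell=|B|+z\le4h(n)=o(n)$, and so $W\ge(2-o(1))h(n)$ by Claim~\ref{cl:h}. In either case, Claim~\ref{cl:count} gives
\begin{equation}\label{eq:ex}
e(H)\le2n-(2-o(1))h(n).
\end{equation}

Now let $n=c_k(\cF)$. Claim~\ref{cl:count} implies $n\le4k+1$, and we may assume that $n\ge4k-h_0$. Thus $n=(4+o(1))k$ and $h(n)=(1+o(1))h_0$. Summing~\eqref{eq:ex} over the $k$ color classes of $K_n$ and dividing by $n/2$, we get $n-1\le4k-(1-o(1))h_0$.
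\end{proof}

\begin{claim}\label{cl:lower}
$g_k(\cF)\ge4k-0.9h_0-2$ for all sufficiently large $k$.
\end{claim}

\begin{proof}
It suffices to verify the hypotheses of Lemma~\ref{lem:anchors} for $n=4k-\lceil1.1h_0\rceil$ and $p=\lfloor h_0/5\rfloor$. We will cover almost all of $K_n$ by subdivisions of graphs of large girth.

Take a graph attaining $h(n)$, and split its vertices until all degrees are at most $\sqrt n$. This requires $O(\sqrt n)$ new vertices and does not decrease the girth. The resulting graph has $h_1=(1+o(1))h_0$ vertices. Delete edges to obtain a graph $\Gamma$ with $h_1$ vertices and exactly $m=n-h_1$ edges. Put
$$k'=\left\lceil\frac{n^2}{4m}\right\rceil=\frac{n+(1+o(1))h_0}{4}=k-\left(\frac1{40}+o(1)\right)h_0.$$
For each $i\in[k']$, independently, place a copy $\Gamma_i$ of $\Gamma$ in $[n]$ by a uniformly random injection. Let $U_i$ be its vertex set.

Define a $4$-uniform hypergraph $\cH$ as follows. Its vertices are the pairs $(i,v)$ with $v\in[n]\setminus U_i$, the pairs $(i,xy)$ with $xy\in E(\Gamma_i)$, and the edges of $K_n$. Its $k'm^2$ edges are the sets
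$$\{(i,v),\ (i,xy),\ vx,\ vy\},\qquad i\in[k'],\quad v\notin U_i,\quad xy\in E(\Gamma_i).$$
Vertices of the first two kinds have degree $m$. The degree in $\cH$ of an edge of $K_n$ is a sum of $k'$ independent variables with values in $[0,\sqrt n]$. By symmetry, its mean is $2k'm^2/\binom n2=m+O(1)$. A fixed pair is an edge of $O(1)$ of the $\Gamma_i$ in expectation, and a fixed vertex lies in $(1/4+o(1))h_0$ of the sets $U_{p+1},\dots,U_{k'}$ in expectation. By Chernoff's inequality and a union bound, we can fix the copies so that
\begin{itemize}
\item all degrees in $\cH$ are at most $\Delta=m+n^{4/5}$;
\item every pair is an edge of at most $\sqrt n$ of the $\Gamma_i$;
\item every vertex lies in at least $p$ of the sets $U_{p+1},\dots,U_{k'}$.
\end{itemize}
The codegree of $vx$ and $vy$ is at most $\sqrt n$ by the second property. The codegree of $(i,v)$ and $vx$ is at most the maximum degree of $\Gamma$, hence at most $\sqrt n$. All other codegrees are at most one. Theorem~\ref{thm:MR}, with $r=4$ and $\delta=2/5$, now gives a matching in $\cH$ of size at least
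$$\bigl(1-O(n^{-1/20})\bigr)k'm\ge n^2/4-O(n^{39/20}).$$

For each member $\{(i,v),(i,xy),vx,vy\}$ of the matching, put $vx$ and $vy$ in $H_i$. The graphs $H_1,\dots,H_{k'}$ are edge-disjoint. Apart from isolated vertices, $H_i$ is obtained from a subgraph of $\Gamma_i$ by subdividing every edge once. Thus its girth exceeds $4t$, and $U_i$ is an independent set containing all its branch vertices. In particular, $H_i$ is $\cF$-free.

Only $O(n^{39/20})$ edges of $K_n$ remain. By Observation~\ref{obs:galaxies}, they can be decomposed into $O(n^{39/40})$ galaxies. Since $k-k'=\Omega(h_0)=\Omega(n^{40/41})$, the unused colors suffice for these. Finally, set $V_i=U_i$ for $p<i\le k'$ and $V_i=\emptyset$ for all other $i$. All hypotheses of Lemma~\ref{lem:anchors} hold.
\end{proof}

By Claims~\ref{cl:h}, \ref{cl:upper} and~\ref{cl:lower}, for large $k$ we have
$$g_k(\cF)-c_k(\cF)\ge(0.1-o(1))h_0=\Omega(k^{t/(t+1)}).$$
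This proves Theorem~\ref{thm:main}(1).

\medskip
We turn to Theorem~\ref{thm:small}. Here the count of links is more delicate, but the decomposition is explicit.

\begin{claim}\label{cl:exsmall}
An $\cF^*$-free graph $H$ on $n$ vertices has at most $2n-4\sqrt n+8$ edges.
\end{claim}

\begin{proof}
We first show that $\ell\le W^2/16$. Give a star with $m$ vertices weight $m+1$, so that the total weight is $W$. Since the girth is at least $8$, no link joins a star to itself. Moreover, two links joining the same two stars must have their ends at distance two in both stars. Hence stars of orders $m\le m'$ are joined by at most $\max\{1,m-1\}$ links. If $m'\ge3$, this is at most $(m+1)(m'+1)/8$.

Suppose that there are $x$ stars of order one, which we call \emph{singletons}, and $y$ stars of order two. The links among these $x+y$ stars form a simple graph. No triangle of this graph contains two singletons, as it would give a cycle of length $6$ or $7$ in $H$. Let $I$ be a largest independent set of singletons in it, and put $i=|I|$. Each of the $x+y$ stars is then adjacent to at most $i$ singletons. Every edge that meets a singleton joins a star outside $I$ to a singleton. So the number of edges is at most
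$$i(x-i+y)+\frac{y^2}2\le\left(i+\frac y2\right)(x-i+y)\le\frac{(2x+3y)^2}{16}.$$
Here $2x+3y$ is the total weight of these stars. Adding the bounds for all other pairs of stars gives $\ell\le W^2/16$.

Put $D=W+z/2$. Since $z^2/64+4\ge z/2$, we have
$$(D/4+2)^2\ge W^2/16+W+z\ge\ell+|B|+z=n.$$
Thus $D\ge4\sqrt n-8$, and Claim~\ref{cl:count} completes the proof.
\end{proof}

\begin{claim}\label{cl:design}
Let $1\le q\le p$. The complete $q$-partite graph with parts $U_0,\dots,U_{q-1}$ of size $4p$ decomposes into $\cF^*$-free graphs $H_{i,j}$, where $0\le i<q$ and $0\le j<p$, such that $U_i$ is independent in $H_{i,j}$ and contains all its branch vertices.
\end{claim}

\begin{proof}
Let $U_i=\{2i,2i+1\}\times\mathbb Z_{2p}$. For integers $0\le a<x<2q$, define
$$f(a,x)=ax-\binom{a+1}2,\qquad f(x,a)=1-f(a,x).$$
In $H_{i,j}$, join every vertex $(a,b)\notin U_i$ to $(x,\,b+f(a,x)+j)$ for both $x\in\{2i,2i+1\}$.

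Let $(a,b)$ and $(x,y)$ lie in different parts. The residues $y-b-f(a,x)$ and $b-y-f(x,a)$ sum to $-1$ modulo $2p$, so exactly one of them lies in $\{0,\dots,p-1\}$. Thus every edge is covered exactly once.

Put $x=2i$. The second coordinates of the two neighbors of $(a,b)$ in $H_{i,j}$ differ by
$$f(a,x+1)-f(a,x)=\begin{cases}a&\text{if }a<x,\\ x+1-a&\text{if }a>x+1.\end{cases}$$
As $a$ varies, these are $2q-2$ consecutive integers, so they are distinct modulo $2p$. The two neighbors therefore determine $a$, and then $b$. It follows that $H_{i,j}$ has no $4$-cycle. On any cycle, every second vertex lies in $U_i$, and the first coordinates of these vertices alternate between $2i$ and $2i+1$. So all cycle lengths are divisible by four, and the girth is at least $8$. The rest follows from Observation~\ref{obs:free}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Let $n=c_k(\cF^*)$. Matchings are $\cF^*$-free, so $n\ge k$. Claim~\ref{cl:exsmall} gives $n-1\le4k-8k/\sqrt n+16$. In particular $n\le4k+17$, and substituting this back gives $n\le4k-4\sqrt k+O(1)$.

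For the lower bounds, let $\kappa(m)$ be the least number of $\cF^*$-free graphs that decompose $K_m$. Clearly $\kappa(m)\le m$. The $q$ parts in Claim~\ref{cl:design} can share their colors, so $\kappa(4pq)\le pq+\kappa(4p)$ for $q\le p$. Taking $p=q=\lceil\sqrt m/2\rceil$ gives $\kappa(m)\le m/4+O(\sqrt m)$.

Let $k$ be large, and put
$$P=\lfloor\sqrt k+3k^{1/4}\rfloor,\qquad k'=k-\max\{P,\kappa(4P)\}=k-\sqrt k-O(k^{1/4}).$$
Let $u=\lceil\sqrt{k'}\rceil=\sqrt k+O(1)$ and $v=\lceil\sqrt{u^2-k'}\rceil\le\sqrt{2u}+1$. Then $p=u+v$ and $q=u-v$ satisfy $1\le q\le p\le P$ and $k'-2v\le pq\le k'$.

Color $K_{4pq}$ by using $pq$ colors as in Claim~\ref{cl:design}, and the other $k-pq\ge\max\{p,\kappa(4p)\}$ colors inside the parts. This shows that
$$c_k(\cF^*)\ge4pq=4k-4\sqrt k-O(k^{1/4}).$$
Now apply Lemma~\ref{lem:anchors}, assigning the set $U_i$ to each $H_{i,j}$ and the empty set to every other color. We obtain $g_k(\cF^*)\ge4pq+p\ge4k-3\sqrt k-O(k^{1/4})$.
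\end{proof}

\section{Asymptotic and exact niceness}\label{sec:nice}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The number $d$ is finite because $\cF$ contains a tree. If an $s$-critical graph is a union of $k$ $\cF$-free graphs, then its average degree lies between $s-1$ and $dk$. Hence $c_k(\cF)\le g_k(\cF)\le dk+1$. We may assume that $d>0$, so that matchings are $\cF$-free.

Fix an $\cF$-free graph $H$ with $m$ vertices and average degree $d'>0$. Let $n=\lfloor d'k\rfloor$, and let $N=\Theta(n^m)$ be the number of copies of $H$ in $K_n$. Define a hypergraph on $([k]\times[n])\cup E(K_n)$, with an edge $(\{i\}\times V(H'))\cup E(H')$ for every $i\in[k]$ and every copy $H'$ of $H$. Its degrees are $Nm/n$ and $kNe(H)/\binom n2=(1+o(1))Nm/n$, and its codegrees are $O(n^{m-2})$. By Theorem~\ref{thm:MR} with $\delta=1/m$, it has a matching of size $(1-o(1))kn/m$.

This matching colors all but $o(n^2)$ edges of $K_n$ with $k$ colors, and each color class is a disjoint union of copies of $H$. After deleting $o(n)$ vertices, the uncolored edges have maximum degree $o(n)$, so they split into $o(n)$ matchings. Thus $k+o(k)$ colors suffice for a clique of order $(d'-o(1))k$. Since $c_k(\cF)$ is nondecreasing in $k$, we get $\liminf c_k(\cF)/k\ge d'$. Now let $d'$ approach $d$.
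\end{proof}

Theorem~\ref{thm:three} requires a structural result. The $s$-critical graphs obtained from a few copies of $K_s$ by the Haj\'os construction have average degree bounded away from $s$. We show that every such sparse critical graph contains an almost complete subgraph on $s$ vertices.

\begin{lemma}\label{lem:sparse}
Let $0<\delta<1$ and let $s$ be sufficiently large in terms of $\delta$. Every $s$-critical graph with average degree at most $s-\delta$ has $s$ vertices that span more than $\binom s2-\delta s$ edges.
\end{lemma}

\begin{proof}
Let $G=(V,E)$ be a counterexample on $n\ge s$ vertices. All constants below depend only on $\delta$. Theorem~\ref{thm:critical}$(c)$ gives $2e(G)\ge(s-\frac2{s-1})n-s$, so $n=O(s)$. With the weights of Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:weight}
w(V)\le(2-\delta)n=O(s).
\end{equation}
Taking $U=V\setminus A$ in that lemma shows that every independent set $A$ satisfies $(s-1)|A|\le w(V)$. So the independence number of $G$ is at most a constant $\alpha$. Let $L$ be the set of vertices of weight one, that is, of degree $s-1$. The same lemma also gives the following.
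\begin{itemize}
\item[$(*)$] If $A$ is independent, then at most $w(A)$ vertices of $L$ have two or more neighbors in $A$.
\end{itemize}

Put $\gamma=\delta/(2\alpha)$, and call a block of $G[L]$ \emph{large} if it has at least $\gamma s$ vertices. There are $O(1)$ large blocks. They are cliques, by Theorem~\ref{thm:critical}$(a)$ and the bound on the independence number. Let $L'$ be their union. The graph $G[L\setminus L']$ has chromatic number at most $\gamma s$, so
\begin{equation}\label{eq:smallblocks}
|L\setminus L'|\le\alpha\gamma s\le\delta n/2.
\end{equation}

We first show that each large block $B$ lies in a clique $K_B$ of order $s-O(1)$ such that $X_B=N(B)\setminus K_B$ has $O(1)$ vertices. Put $b=|B|$, and let $C$ be the set of vertices outside $B$ that are adjacent to all of $B$. Any other $x\notin B$ has a non-neighbor $y\in B$. By $(*)$ applied to $\{x,y\}$, it has at most $w(x)+1\le2w(x)$ neighbors in $B$. Counting the edges that leave $B$ gives $b(s-b)\le b|C|+2w(V)$, and so $|C|\ge s-b-O(1)$. By $(*)$ again, two non-adjacent vertices of $C$ have total weight at least $b$. We obtain $K_B$ from $B\cup C$ by deleting the $O(1)$ vertices of weight at least $b/2$.

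To bound $|X_B|$, color $G-B$ properly with $s-1$ colors. Every vertex of $B$ has at least $b-1$ available colors. The coloring does not extend to $B$, so by Hall's theorem all vertices of $B$ have the same $b-1$ available colors. Each of the other $s-b$ colors thus appears on exactly one neighbor of each vertex of $B$. It follows that the vertices of $C$ have distinct colors, none of which appears on $N(B)\setminus C$. Hence $N(B)\setminus C$ uses at most $s-b-|C|=O(1)$ colors, each at most $\alpha$ times. This gives $|X_B|=O(1)$.

The closed neighborhood of a vertex $v\in B$ has $s$ vertices, so it misses at least $\delta s$ edges. It consists of $K_B$ and a subset of $X_B$. Therefore, for some constant $\beta>0$, every $v\in B$ has a neighbor in $X_B$ with at least $\beta s$ non-neighbors in $K_B$.

By~\eqref{eq:weight}, there is a constant $M$ such that at most $\beta s/2$ vertices have weight greater than $M$. Call the other vertices \emph{light}. A light vertex of $K_B$ has $O(1)$ neighbors outside $K_B$. It cannot lie in $K_{B'}$ for another large block $B'$. Indeed, $K_B\cap L=B$ by the maximality of a block, so $|B'\cap K_B|\le1$, and every vertex of $K_{B'}$ has at least $\gamma s-2$ neighbors outside $K_B$.

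Let $X$ be the union of the sets $X_B$, so that $|X|=O(1)$. For $x\in X$, let $\cB_x$ consist of the large blocks $B$ such that $x\in X_B$ and $x$ has at least $\beta s$ non-neighbors in $K_B$. For each $B\in\cB_x$ in turn, choose a light non-neighbor $y_B\in K_B$ of $x$ that is not adjacent to any vertex chosen earlier. This is possible because there are at least $\beta s/2$ candidates, and each earlier choice rules out $O(1)$ of them. The set $A=\{x\}\cup\{y_B\mid B\in\cB_x\}$ is independent and has weight $w(x)+O(1)$. Every neighbor of $x$ in a block $B\in\cB_x$ is also adjacent to $y_B$. By $(*)$, the vertex $x$ has at most $w(x)+O(1)$ neighbors in the union of these blocks.

Every vertex of $L'$ is counted in this way for some $x\in X$, so $|L'|\le w(X)+O(1)$. Together with~\eqref{eq:smallblocks}, this yields
$$w(V)\ge w(X)+2(n-|X|)-|L|\ge(2-\delta/2)n-O(1),$$
contrary to~\eqref{eq:weight}.
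\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\cF=\{K_3,P_4,S_3\}$. A graph is $\cF$-free exactly when its components are paths with at most two edges. On $n$ vertices it has at most $\lfloor2n/3\rfloor$ edges. As observed in~\cite{Nice}, this gives $g_k(\cF)\le s$, where $s=\lfloor4k/3\rfloor+1$. For $n\ge2$,
\begin{equation}\label{eq:ratio}
\frac{\binom n2}{\lfloor2n/3\rfloor}\le\begin{cases}3n/4&\text{if }n\equiv1\pmod3,\\(3n-1)/4&\text{otherwise.}\end{cases}
\end{equation}
By Theorem~\ref{thm:la2}, $c_k(\cF)\ge s-1$, and $c_k(\cF)=s$ for $k\in\{1,2,4\}$.

Suppose that $\cF$ is not $k$-nice. Then $c_k(\cF)=s-1$, $s\ge5$, and some $s$-critical graph $G\ne K_s$ is a union of $k$ $\cF$-free graphs. Let $n$ be its order, so that $2e(G)\le4kn/3$.

If $k\equiv0\pmod3$, then $2e(G)\le(s-1)n$, contrary to Theorem~\ref{thm:critical}$(b)$.

If $k\equiv1\pmod3$, then $k\ge7$, $s\ge10$ and $2e(G)\le(s-1)n+n/3$. Parts $(b)$ and $(c)$ of Theorem~\ref{thm:critical} give $3(s-3)\le n$ and $(2s-8)n\le3s(s-3)$, respectively. Together they imply $s\le8$, a contradiction.

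Thus $k\equiv2\pmod3$ and $k=(3s-1)/4$. Since $c_k(\cF)<s$, Theorem~\ref{thm:la2} and~\eqref{eq:ratio} force $s\equiv1\pmod3$, which means that $k\equiv5\pmod9$. The average degree of $G$ is at most $s-1/3$, and any $s$ of its vertices span at most
$$k\cdot\frac{2(s-1)}3=\binom s2-\frac{s-1}6\le\binom s2-\frac s7$$
edges. For large $k$ this contradicts Lemma~\ref{lem:sparse} with $\delta=1/7$.
\end{proof}

\section{Concluding remarks and open problems}

Questions 6.1 and 6.2 of~\cite{Nice} are the analogues of Question~\ref{qst:all} and Conjecture~\ref{conj:many} for oriented graphs, with tournaments in place of cliques. Both have negative answers. To see this, forbid all orientations of all members of $\cF^*$; the two oriented parameters are then $c_k(\cF^*)$ and $g_k(\cF^*)$.

For connected graphs with three edges, only finitely many cases remain undecided. We have not settled the outstanding small values of $k$ for $\{P_4,S_3\}$, nor the small values $k\equiv5\pmod9$ for $\{K_3,P_4,S_3\}$.

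Our counterexamples depend on forbidding cycles, so they leave the following case open.

\begin{question}
Is every finite nonempty family of trees $k$-nice for all sufficiently large $k$?
\end{question}

Finally, the proof of Theorem~\ref{thm:main}(2) uses that disjoint unions of $\cF$-free graphs are $\cF$-free. We do not know whether connectivity is needed for asymptotic niceness.

\begin{question}
Does $g_k(\cF)=(1+o(1))c_k(\cF)$ hold for every finite family $\cF$ that contains a forest?
\end{question}

\end{document}
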